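\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem*{remark}{Remark}
\newenvironment{demo}[1][Proof]{\par\noindent\emph{\textbf{#1:}}}{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf $\rhd$ #1}\\}
\newcommand{\step}[1]{\par\medskip\noindent{\it $\rhd$ #1}\\}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
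\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\id}{{\rm id}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Balanced synchrony in network dynamics:\\ finitely many times, finitely many parameters, open dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joly and Percie du Sert proved that, for a generic admissible vector field on a coupled cell network, any synchrony pattern that lasts during an open time interval is balanced. We strengthen this theorem in three directions, for every network with types.

First, the interval can be replaced by any prescribed set of $n+1$ times when the network has $n$ cells of equal dimension, and this number is optimal. Second, for bounded solutions and sufficiently smooth vector fields, the generic set can be replaced by an open and dense one. Both restrictions are necessary. Third, starting from any admissible $\Cc^1$ vector field, it is enough to add almost any pairwise polynomial coupling of an explicit degree.

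On the way, we determine which periodic orbits of a generic admissible vector field are hyperbolic. In a transitive network, all of them are. This proves the hyperbolicity part of the Kupka--Smale property for these networks.
\end{abstract}

\section{Introduction}

We first describe the results informally, on a small example. The precise statements are Theorems \ref{th_times}, \ref{th_open}, \ref{th_poly} and \ref{th_hyp}.

\head{Networks and balanced synchrony}
A coupled cell network is an ODE $\dot x=f(x)$ whose variables are attached to the cells of a directed graph. Each cell is driven by its own state and by those of its input cells, and cells of the same type with inputs of the same types obey the same law. Such a vector field is called admissible. Our example has three identical scalar cells:
\begin{equation}\label{example}
\dot x_1=g(x_1,x_2),\qquad \dot x_2=g(x_2,x_1),\qquad \dot x_3=g(x_3,x_2).
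\end{equation}
The equalities $x_1=x_2$ and $x_1=x_3$ are each preserved by the flow, whatever $g$ is. These synchrony patterns are called \emph{balanced}. The pattern $x_2=x_3\neq x_1$ is not balanced, although it may persist for special functions, such as $g=0$.

Joly and Percie du Sert \cite{JP} showed that, on any network, a Baire-generic admissible vector field has no solution that keeps an unbalanced pattern during an open time interval. Their theorem leaves three questions. Does one need to observe a whole interval? Does the conclusion survive a small error in $f$? Does it apply to the usual models, which are analytic or coupled pairwise, and thus in general form a meagre set?

\head{Finitely many observations}
A few snapshots are enough, and their dates can be imposed in advance.
\begin{result}{\rm Synchrony at $n+1$ times is permanent}

Fix a network with $n$ cells of the same dimension, and fix $n+1$ times. For a generic admissible vector field, two cells that agree at these times agree forever, and the pattern is balanced. In general, $n$ times are not enough.

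In \eqref{example}, for a generic $g$, a solution with $x_2(t)=x_3(t)$ for $t=0,1,2,3$ satisfies $x_1\equiv x_2\equiv x_3$.
\end{result}

\head{Robustness and finitely many parameters}
The complement of a generic set may be dense, so the theorem of \cite{JP} does not prevent unbalanced synchrony from occurring arbitrarily close to every system. Whether it does occur depends on the smoothness.
\begin{result}{\rm Unbalanced synchrony is nowhere dense}

Fix a network and a bounded region. If $k$ is large enough, then for an open and dense set of admissible $\Cc^k$ vector fields, all the solutions lying in the region have balanced patterns. This fails in general for small $k$, and it fails in general for unbounded regions.
\end{result}
Moreover, the perturbations that remove unbalanced synchrony can be chosen once and for all.
\begin{result}{\rm Pairwise polynomial perturbations are enough}

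Any admissible $\Cc^1$ vector field has only balanced patterns after the addition of almost any pairwise polynomial coupling, whose degree depends only on the size of the network.

In \eqref{example}, for every $g$ of class $\Cc^1$ and almost every polynomial $p$ of degree at most $12$, the law $g+p$ produces only balanced patterns.
\end{result}

\head{Periodic orbits}
Snapshots may be misleading if the system oscillates in resonance with the observation times. We therefore have to understand the periodic orbits of a generic network.
\begin{result}{\rm Generic hyperbolicity}

For a generic admissible vector field, a periodic orbit is hyperbolic if and only if one of its oscillating cells drives all the other oscillating cells, directly or not. In a transitive network, every periodic orbit is hyperbolic.
\end{result}

\head{Previous works}
We use the formalism of \cite{GST}, where balanced patterns are shown to be those preserved by all admissible vector fields. See \cite{AD} for the same fact with additive inputs. The rigidity conjectures for periodic orbits were studied in \cite{GRW,GRW2,Stewart}, and generic observation results for networks without types were obtained in \cite{RJ}. The strongest result we know of is \cite[Theorem 2.17]{JP}, recalled above. It is proved with Henry's transversality theorem and an infinite-dimensional space of bump functions. Its authors point out that their generic set is also prevalent \cite[Section 7.3]{JP}. This yields neither openness nor a fixed finite-dimensional probe in the sense of \cite{HSY}.

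Josi\'c and T\"or\"ok \cite{JT} observed that independent oscillators prevent hyperbolicity, and Stewart \cite[Section 1.6]{Stewart} suspected that there is no other obstruction. Theorem \ref{th_hyp} confirms this orbit by orbit. The question is also raised in the introduction of \cite{JP}, which reports that networks without symmetry constraints are treated in \cite{Maxime}. The equivariant analogue is due to Field \cite{Field}.

Several of our ingredients are borrowed. The separate treatment of constant and moving cells and the dimension count at equilibria come from \cite{JP}. The doubled network and the symmetrized bump functions are used in \cite{GRW2,Stewart,JP}, and perturbations built on the adjacency structure appear in \cite{GRW}. Counting observations against unknowns is the principle of \cite{Aeyels,Takens}; there the observed function can be perturbed, whereas here it is imposed and the dynamics is constrained. The use of Newton interpolation to handle colliding jets goes back to \cite{GY}, see also \cite{AL}. Our proofs do not rely on the results of \cite{JP}, and its main theorem is recovered in Corollary \ref{coro_generic}.

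\section{The network dynamics: definitions, notations and main results}

\subsection{Networks and admissible vector fields}

A {\bf network} $\Gc$ is a finite directed graph, possibly with loops and multiple arrows. Each cell $c$ has a type $[c]$ and each arrow $a$ has a type $[a]$. Arrows of equal type have heads of equal type and tails of equal type. We write $T(a)$ for the tail of $a$ and $I(c)$ for the set of arrows with head $c$. Their tails are the {\bf input cells} of $c$. If $[c]=[e]$, then $B(c,e)$ is the set of type-preserving bijections $I(c)\to I(e)$. Otherwise $B(c,e)=\emptyset$. The relation $B(c,e)\neq\emptyset$ splits the cells into {\bf input classes}. The network is {\bf fully inhomogeneous} if all its cells and arrows have distinct types.

The cell $c$ has state space $X_c=\RR^{d_c}$, where $d_c\geq1$ depends only on $[c]$. We set $X=\prod_cX_c$ and $Z_c=X_c\times\prod_{a\in I(c)}X_{T(a)}$, with the supremum norms. Throughout the paper,
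$$n=\text{number of cells},\qquad d=\dim X,\qquad \delta=\min_c d_c,\qquad \nu=\max_c\dim Z_c.$$
For $\beta\in B(c,e)$ and $x\in X$, let $z^\beta(x)=\big(x_e,(x_{T(\beta a)})_{a\in I(c)}\big)\in Z_c$.

\begin{defi}
An {\bf admissible vector field} of class $\Cc^k$, $1\leq k<\infty$, is given by a $\Cc^k$ map $\hat f_c:Z_c\to X_c$ for one cell $c$ in each input class, invariant under the permutations of the inputs by $B(c,c)$. Its components are $f_e(x)=\hat f_c(z^\beta(x))$, $\beta\in B(c,e)$. The space of these fields is denoted by $\Cc^k_\Gc$.
\end{defi}
The choice of the representative cells is irrelevant. As in \cite{JP}, we use the {\bf extended topology}: a basic neighborhood of $f$ consists of the fields $f+h$ such that the derivatives of the $\hat h_c$ up to order $k$ are uniformly small. Then $\Cc^k_\Gc$ is locally a Banach space, hence a Baire space. A {\bf generic} set is one that contains a countable intersection of open dense sets.

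\begin{remark}
In \cite{JP}, smoothness and norms refer to $f$ rather than to the maps $\hat f_c$. This makes no difference without loops and multiple arrows. In general, only the proof of Theorem \ref{th_open} uses our convention. The other three theorems hold, with the same proofs, for both conventions.
\end{remark}

A {\bf test field} is a field $g\in\Cc^k_\Gc$ whose maps $\hat g_c$ have compact support. A {\bf test function} $\kappa=(\kappa_e)$ is defined in the same way, with real values. Any admissible field can be {\bf cut off} into a test field without being changed on a given cube: multiply $\hat g_c(z)$ by $\prod_i\omega(z_i)$, where the $z_i$ are the scalar coordinates of $z$ and $\omega$ is a plateau function. A field is {\bf pairwise} if it has the form
\begin{equation}\label{pairwise}
g_c(x)=F_{[c]}(x_c)+\sum_{a\in I(c)}G_{[a]}(x_c,x_{T(a)}).
\end{equation}
Pairwise fields are admissible. We denote by $\Pc$ the finite-dimensional space of those for which all the $F_{[c]}$ and $G_{[a]}$ are polynomials of degree at most $n(d+1)$.

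A {\bf subnetwork} is a set $U$ of cells containing the input cells of each of its elements. The state $x_U$ then solves an autonomous equation $\dot x_U=f_U(x_U)$. The smallest subnetwork containing $c$ is denoted by $U(c)$. The network is {\bf transitive} if every $U(c)$ contains all the cells.

\subsection{Synchrony patterns}

An equivalence relation $\bowtie$ on the cells, or coloring, is {\bf balanced} if, whenever $c\bowtie c'$, there is $\beta\in B(c,c')$ with $T(a)\bowtie T(\beta a)$ for all $a\in I(c)$. A state $x$ defines the coloring $c\bowtie_x c'\Leftrightarrow x_c=x_{c'}$, states of different dimensions being regarded as different. A {\bf defect} of $x$ is a pair $(c,c')$ with $x_c=x_{c'}$ for which no such $\beta$ exists. Thus $\bowtie_x$ is balanced if and only if $x$ has no defect.

The {\bf polydiagonal} of a coloring is the vector space $\{y\in X:\ y_c=y_{c'}\text{ if }c\bowtie c'\}$. That of $\bowtie_x$ is denoted by $\Delta_x$. By the definitions, an admissible field maps the polydiagonal of a balanced coloring into itself, so this polydiagonal is invariant under the flow $\phi^t_f$.

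For a solution $x(\cdot)$ and any set of times $J$, the {\bf pattern} $\bowtie_{x,J}$ relates $c$ and $c'$ when $x_c(t)=x_{c'}(t)$ for all $t\in J$. Open intervals are always non-empty.

\begin{defi}
An admissible field is {\bf faithful} if, for every solution on an open interval $J$, the pattern $\bowtie_{x,J}$ is balanced and the input cells of any cell constant on $J$ are constant on $J$.
\end{defi}
Theorem 2.17 and Proposition 5.2 of \cite{JP} say together that faithful fields are generic.

\subsection{Main results}

\begin{theorem}[Finitely many times]\label{th_times}
Let $k\geq1$ and let $\Tc\subset\RR$ be a finite set with more than $d/\delta$ elements. For a generic $f\in\Cc^k_\Gc$, every solution defined on an open interval $J\supset\Tc$ satisfies ${\bowtie_{x,\Tc}}={\bowtie_{x,J}}$, and this pattern is balanced.
\end{theorem}

\begin{theorem}[Open dense set]\label{th_open}
Let $R>0$ and $k\geq1$. Assume that $k\geq\nu d^2$, or that $\Gc$ is fully inhomogeneous and $k\geq d-1$. There is an open dense set $\Oc\subset\Cc^k_\Gc$ such that, for $f\in\Oc$, every solution satisfying $\|x(t)\|\leq R$ on an open interval $J$ has a balanced pattern $\bowtie_{x,J}$.
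\end{theorem}

\begin{theorem}[Finitely many parameters]\label{th_poly}
For every $f\in\Cc^1_\Gc$, the set of $p\in\Pc$ such that $f+p$ is not faithful has Hausdorff dimension at most $\dim\Pc-1$. In particular, it has Lebesgue measure zero.
\end{theorem}

If $f$ is analytic, polynomial or pairwise, then so is $f+p$. The last theorem thus applies inside each of these classes. The bounds $d/\delta$ and $d-1$ cannot be lowered, see Section \ref{sect_sharp}.

A cell is {\bf moving} for a given solution if its state is not constant. A periodic solution is {\bf rooted} if there is a moving cell $b$ such that $b\in U(c)$ for every moving cell $c$. A non-constant periodic solution is {\bf hyperbolic} if, counting multiplicities, only one of its Floquet multipliers has modulus one.

\begin{theorem}[Generic hyperbolicity]\label{th_hyp}
Let $k\geq1$. For a generic $f\in\Cc^k_\Gc$, all equilibria are hyperbolic, and a non-constant periodic solution is hyperbolic if and only if it is rooted. In particular, if $\Gc$ is transitive, all equilibria and periodic orbits of a generic $f$ are hyperbolic.
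\end{theorem}

\section{Genericity and transversality tools}

\subsection{Thin sets}

Let $Y$ and $\Lambda$ be finite-dimensional vector spaces. We call $S\subset Y\times\Lambda$ {\bf thin} if it is covered by countably many $\Cc^1$ submanifolds of dimension less than $\dim\Lambda$.

\begin{lemma}\label{lem_thin}
\begin{enumerate}[(i)]
\item If, near each of its points, $S$ lies in the zero set of $\dim Y+1$ functions of class $\Cc^1$ with independent differentials, then $S$ is thin.
\item A locally Lipschitz image of a thin set has Hausdorff dimension at most $\dim\Lambda-1$.
\item The closure of a thin semialgebraic set is thin.
\end{enumerate}
\end{lemma}
\begin{demo}
Point (i) follows from the implicit function theorem and the Lindel\"of property. Point (ii) holds because Lipschitz maps do not increase Hausdorff dimension. For (iii), a semialgebraic set is a finite union of smooth submanifolds and has the same dimension as its closure \cite[Sections 2.8 and 2.9]{BCR}.
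\end{demo}

\subsection{A transversality lemma}

We call {\bf weak topology} on $\Cc^k_\Gc$ the topology of $\Cc^1$ convergence on compact sets. It is second countable and coarser than the extended topology, which remains the default one.

Let $Y$ be an affine space and $E$ a vector space, with $\dim Y\leq\dim E<\infty$. Let $\Omega\subset Y\times\Cc^k_\Gc$ be weakly open and let $\Phi:\Omega\to E$. We assume that $\Phi$, $D_y\Phi$ and the derivatives $\partial_g\Phi$ in the directions of test fields $g$ exist and are weakly continuous. This holds for maps built from the flow, by the classical theorems on dependence on parameters. A zero of $\Phi$ is {\bf regular} if the range of $D_y\Phi$ and the vectors $\partial_g\Phi$ together span $E$ at this point.

\begin{lemma}\label{lem_sard}
Let $\Hc\subset\Omega$ be weakly open. For a generic $f$, every regular zero $(y,f)$ of $\Phi$ has the following properties.
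\begin{enumerate}[(i)]
\item $D_y\Phi(y,f)$ is onto. In particular, there is no such zero if $\dim Y<\dim E$.
\item If $(y,f)$ is a limit of zeros of $\Phi$ lying in $\Hc$, then $(y,f)\in\Hc$.
\end{enumerate}
\end{lemma}
\begin{demo}
Each regular zero has a weakly closed weak neighborhood $K\times\Nc\subset\Omega$, with $K$ compact, on which the spanning condition holds with $g$ in a fixed finite-dimensional space $V$ of test fields. Countably many of these neighborhoods cover the regular zeros. For each of them, let $A$ be the set of $f\in\Nc$ having a zero $y\in K$ at which $D_y\Phi$ is not onto. It is closed. Fix $f$. The points where $(y,g)\in Y\times V\mapsto\Phi(y,f+g)$ vanishes and is a submersion form a $\Cc^1$ manifold of dimension at most $\dim V$. If $f+g\in A$, then $g$ is a critical value of the projection of this manifold to $V$. Sard's theorem, which needs only $\Cc^1$ smoothness in these dimensions, shows that $A$ has empty interior. This proves (i).

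For (ii), we may assume that $\dim Y=\dim E$. Each zero where $D_y\Phi$ is invertible has a weak neighborhood in which the zeros form the graph of a continuous map $f\in\Nc\mapsto y(f)$, with $\Nc$ open. Countably many of these graphs cover all such zeros. For each of them, the set $\{f\in\Nc:\ (y(f),f)\in\Hc\}$ is open, so its boundary is nowhere dense. If $f$ satisfies (i) and avoids all these boundaries, it satisfies (ii).
\end{demo}

\section{Polynomial perturbations}

\subsection{Where faithfulness can fail}

We write $y^1_c$ for the first coordinate of $y_c$.
\begin{defi}
A linear form $\lambda$ on $X$ is {\bf adapted} to $(x,v)\in X\times X$ if $v\in\Delta_x$ and one of the following holds:
\begin{enumerate}
\item[(A1)] $\lambda(y)=y^1_c-y^1_{c'}$, where $(c,c')$ is a defect of $x$ and $v_c\neq0$;
\item[(A2)] $\lambda(y)=y^1_b$, where the cell $b$ has an input cell $b'$ with $v_{b'}\neq0$.
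\end{enumerate}
\end{defi}
Only finitely many forms can be adapted to some pair.

\begin{lemma}\label{lem_cases}
Let $x(\cdot)$ be a solution for $f\in\Cc^1_\Gc$ on an open interval $J$. If $\bowtie_{x,J}$ is not balanced, there is an open interval $J_0\subset J$ on which $\bowtie_{x(t)}$ is constant and unbalanced and on which one of the following holds:
\begin{enumerate}[(a)]
\item for some subnetwork $U$, the state $x_U$ is constant and has a defect;
\item some form $\lambda$ is adapted to $(x(t),\dot x(t))$ for all $t$, and $\lambda(x(t))$ is constant.
\end{enumerate}
If a cell constant on $J$ has an input cell that is not constant on $J$, then (b) holds on some open interval.
\end{lemma}
\begin{demo}
A continuous function on an interval either vanishes identically or has no zero on some subinterval. Applying this successively to the $x_c-x_{c'}$ and the $\dot x_c$, we find in any open subinterval of $J$ an open interval $J_0$ on which $\bowtie_{x(t)}$ is constant and each $\dot x_c$ vanishes everywhere or nowhere. On $J_0$ we have $\dot x(t)\in\Delta_{x(t)}$. The last assertion follows with (A2), by starting from an interval where the velocity of the input cell does not vanish.

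If the pattern on $J_0$ is balanced, the invariance of its polydiagonal shows that it equals $\bowtie_{x,J}$. So, if $\bowtie_{x,J}$ is unbalanced, there is a defect $(c,c')$ on $J_0$. If $\dot x_c\neq0$, we get (b) with (A1). If all the cells of $U=U(c)\cup U(c')$ are constant on $J_0$, we get (a). Otherwise, a path leads from a non-constant cell to one of the constant cells $c,c'$. One of its arrows goes from a non-constant cell to a constant one, and we get (b) with (A2).
\end{demo}

\subsection{Construction of the perturbations}

A polynomial cannot be localized as a bump function can. We separate our perturbations by their orders of vanishing instead of their supports.

\begin{lemma}\label{lem_poly}
Let $x\in X$.
\begin{enumerate}[(i)]
\item The space $\{g(x):g\in\Pc\}$ contains $\Delta_x$, strictly if $x$ has a defect.
\item If $\lambda$ is adapted to $(x,v)$, there are $g^0,\dots,g^d\in\Pc$ such that
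\begin{equation}\label{orders}
g^j(y)=O(\|y-x\|^j)\qquad\text{and}\qquad\lambda\big(g^j(x+tv)\big)=t^j+O(t^{j+1})
\end{equation}
as $y\to x$ and $t\to0$.
\end{enumerate}
\end{lemma}
\begin{demo}
Choose an affine function on each of the distinct spaces $\RR^{d_c}$, all denoted by $\ell$. For a general choice, the numbers $u_e=\ell(x_e)$ satisfy $u_e=u_{e'}$ only if $x_e=x_{e'}$, and, in case (ii), $D\ell\,v_e\neq0$ whenever $v_e\neq0$. Let $\pi$ be the monic polynomial having the distinct numbers $u_e$ as simple roots. For each root $u$, let $q_u$ be the Lagrange polynomial equal to $1$ at $u$ and to $0$ at the other roots. All these polynomials have degree at most $n$.

Call \emph{counter} a family $\chi=(\chi_e)$ of functions on $X$ which is either the indicator of a cell type, or of the form
$$\chi_e(y)=\sum_{a\in I(e),\ [a]=\alpha}q_u\big(\ell(y_{T(a)})\big)$$
for an arrow type $\alpha$ and a root $u$. At $y=x$, this sum is the number of input arrows of $e$ of type $\alpha$ whose tail has the state labeled by $u$. If all counters agree at $x$ in the cells $c$ and $c'$, the input arrows of these cells can be matched preserving types and states. Hence, for a defect $(c,c')$, there is a counter with $\chi_c(x)\neq\chi_{c'}(x)$. Let $\varepsilon_e$ be the first basis vector of $X_e$.

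(i) Consider the fields $g_e(y)=q_u(\ell(y_e))w$, where $w$ is a vector and $g_e=0$ in the cells whose dimension is not that of $w$. Their values at $x$ span $\Delta_x$. If there is a defect, the field $g_e=\chi_e\varepsilon_e$ has $g(x)\notin\Delta_x$.

(ii) In the cases (A1) and (A2) respectively, we set
$$g^j_e(y)=\pi(\ell(y_e))^j\,\chi_e(y)\,\varepsilon_e,\qquad\qquad g^j_e(y)=\sum_{a\in I(e)}(\pi^jq_{u_{b'}})\big(\ell(y_{T(a)})\big)\,\varepsilon_e.$$
For $j\leq d$, these fields belong to $\Pc$, and they vanish to order $j$ at $x$. In case (A1), since $v_c=v_{c'}$, the coefficient of $t^j$ in $\lambda(g^j(x+tv))$ is
$$\big(\pi'(u_c)\,D\ell\,v_c\big)^j\big(\chi_c(x)-\chi_{c'}(x)\big)\neq0.$$
In case (A2), only the arrows $a\in I(b)$ with $x_{T(a)}=x_{b'}$ contribute to this coefficient. As $v\in\Delta_x$, each of them contributes the same number $(\pi'(u_{b'})\,D\ell\,v_{b'})^j\neq0$. It remains to normalize $g^j$.
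\end{demo}

\begin{lemma}\label{lem_var}
Let $f\in\Cc^1_\Gc$, $x\in X$ and $v=f(x)$. Let $g^j$ be a polynomial field satisfying \eqref{orders}, and let $\xi_j(t)=\partial_s\phi^t_{f+sg^j}(x)|_{s=0}$. Then
$$\lambda(\xi_j(t))=\frac{t^{j+1}}{j+1}+O(t^{j+2}).$$
\end{lemma}
\begin{demo}
Let $x(t)=\phi^t_f(x)=x+tv+O(t^2)$. We have $\dot\xi_j=Df(x(t))\xi_j+g^j(x(t))$ and $\xi_j(0)=0$. Since $g^j(x(t))=O(t^j)$, Gronwall's lemma gives $\xi_j=O(t^{j+1})$. Therefore $\dot\xi_j=g^j(x+tv)+O(t^{j+1})$. Apply $\lambda$ and integrate.
\end{demo}

\subsection{Almost every perturbation is faithful}

\begin{demo}[Proof of Theorem \ref{th_poly}]
By Lemma \ref{lem_cases}, if $f+p$ is not faithful, then $p$ lies in the projection of one of the countably many sets described below. By Lemma \ref{lem_thin}, it is enough to show that they are thin.

\step{Case (a).}
Fix a subnetwork $U$ and the polydiagonal $\Delta\subset X_U$ of an unbalanced coloring. Consider the pairs $(x,p)\in\Delta\times\Pc$ with $\Delta_x=\Delta$ and $(f+p)_U(x)=0$. Pairwise fields on $U$ extend to $\Gc$. So, by Lemma \ref{lem_poly}(i) applied to $U$, the map $(x,p)\mapsto(f+p)_U(x)$ has rank greater than $\dim\Delta$ at these pairs. They form a thin set.

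\step{Case (b).}
Fix $\lambda$ and a rational $\tau>0$. Let $S$ be the set of $(x,p)\in X\times\Pc$ such that $\lambda$ is adapted to $(x,(f+p)(x))$ and such that
$$\Phi_t(x,p):=\lambda\big(\phi^t_{f+p}(x)\big)-\lambda(x)$$
is defined and vanishes for all $t\in[0,\tau]$. Take a point of $S$ and the fields $g^0,\dots,g^d$ of Lemma \ref{lem_poly}(ii). By Lemma \ref{lem_var}, the $d+1$ functions $t\mapsto\partial_{g^j}\Phi_t$ vanish to different orders at $t=0$, so they are linearly independent on $[0,\tau]$. Hence there are times $t_0,\dots,t_d\in[0,\tau]$ such that the matrix $(\partial_{g^j}\Phi_{t_i})$ is invertible. The $\Cc^1$ functions $\Phi_{t_0},\dots,\Phi_{t_d}$ vanish on $S$ and have independent differentials near the chosen point. Thus $S$ is thin.
\end{demo}

\begin{coro}[Polynomial vector fields]\label{coro_zariski}
Let $V\supset\Pc$ be a finite-dimensional space of polynomial admissible fields. The fields of $V$ having a solution with an unbalanced pattern on an open interval lie in the zero set of a non-zero polynomial on $V$.
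\end{coro}
\begin{demo}
Solutions are analytic. So $f$ is such a field if and only if there is a state $x$ with a defect such that all the Lie derivatives $L_f^i(y_c-y_{c'})$, $i\geq0$, vanish at $x$ whenever $x_c=x_{c'}$. These are polynomials in $(x,f)$, and finitely many of them suffice by Hilbert's basis theorem. By the Tarski--Seidenberg theorem, the fields in question form a semialgebraic set. It has measure zero by Theorem \ref{th_poly} and Fubini's theorem, so it lies in an algebraic hypersurface.
\end{demo}

We also recover the result of \cite{JP}, which we need in the sequel.
\begin{coro}[Joly and Percie du Sert]\label{coro_generic}
Faithful fields are generic in $\Cc^k_\Gc$.
\end{coro}
\begin{demo}
Let $A_m$ be the set of fields having a solution on $[0,1/m]$, bounded by $m$, of one of the following two kinds. In the first, the pattern is unbalanced and cells of the same dimension with different colors stay at distance at least $1/m$. In the second, a constant cell has an input cell whose speed stays at least $1/m$. The sets $A_m$ cover the fields that are not faithful, and they are closed by Ascoli's theorem. They have empty interior: use a small $p$ given by Theorem \ref{th_poly}, cut off outside the cube of radius $m$.
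\end{demo}

\section{An open dense set}

Unbalanced solutions of fields $f_m\to f$ may converge to a balanced solution of $f$, and their time intervals may shrink to a point. So the fields having such solutions need not form a closed set, and we have to control its closure. We do this in a space of polynomials, where Lemma \ref{lem_thin}(iii) applies.

\begin{lemma}\label{lem_interp}
Under the assumptions of Theorem \ref{th_open}, there are a finite-dimensional space $\Qc$ of polynomial admissible fields and linear projections $\Pi_x:\Cc^k_\Gc\to\Qc$, $x\in X$, such that:
\begin{enumerate}[(i)]
\item $\Pi_xf$ and $f$ have the same derivatives at $x$ up to order $d-1$;
\item $(x,f)\mapsto\Pi_xf$ is continuous;
\item for $\|x\|<r$, $\Pi_xf$ depends only on the restrictions of the $\hat f_c$ to the open cubes of radius $r$, and it is a smooth function of $x$ if these restrictions are smooth.
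\end{enumerate}
\end{lemma}
\begin{demo}
If $\Gc$ is fully inhomogeneous, replace each $\hat f_c$ by its Taylor polynomial of order $d-1$ at $z^{\id}(x)$.

In general, let $s_1,\dots,s_{d^2}$ be the list of the scalar coordinates of $x$, each repeated $d$ times. The Hermite interpolant at these nodes of a function $h$ of one variable is given by the Newton and Hermite--Genocchi formulas:
$$\sum_{i=0}^{d^2-1}(s-s_1)\cdots(s-s_i)\int_{\Sigma_i}h^{(i)}(\sigma_1s_1+\dots+\sigma_{i+1}s_{i+1})\dd\sigma,$$
where $\Sigma_i$ is the standard simplex, with total mass $1/i!$. This formula holds whichever nodes coincide. We define $\Pi_xf$ by applying this operator to $\hat f_c$ in each of its scalar variables. The operators in different variables commute and use the same nodes. Hence the result is still invariant under $B(c,c)$, and $\Pi_x$ is a projection onto the space $\Qc$ of admissible fields whose maps $\hat q_c$ have degree less than $d^2$ in each variable.

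The derivatives up to order $d-1$ are preserved at every point whose coordinates are nodes, and in particular at the points $z^\beta(x)$. This gives (i). The formula involves only derivatives of $\hat f_c$ of order at most $\nu(d^2-1)\leq k$, at points of norm at most $\|x\|$. This gives (ii) and (iii).
\end{demo}

\begin{demo}[Proof of Theorem \ref{th_open}]
We proceed in three steps.

\step{Step 1: a closed thin set.}
Let $S\subset X\times\Qc$ be the set of pairs $(x,q)$ such that $x$ has a defect and either $q(x)=0$, or some $\lambda$ adapted to $(x,q(x))$ satisfies
\begin{equation}\label{lie}
L_q^i\lambda(x)=0\qquad\text{for }1\leq i\leq d.
\end{equation}
Here $L^i_q\lambda(x)$ is the $i$-th derivative of $\lambda(\phi^t_q(x))$ at $t=0$. The set $S$ is semialgebraic. To see that it is thin, we split it into finitely many pieces according to $\bowtie_x$, to the alternative above and to $\lambda$.

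Since $(\Pi_xg)(x)=g(x)$, Lemma \ref{lem_poly}(i) holds with $\Qc$ in place of $\Pc$. So the pieces with $q(x)=0$ are thin, as in Case (a) above. At a point $(x,q)$ of another piece, the fields $\Pi_xg^j\in\Qc$, $0\leq j\leq d-1$, still satisfy \eqref{orders}. By Lemma \ref{lem_var}, the derivative of $L^i_q\lambda(x)$ in the direction $\Pi_xg^j$ is $0$ for $i\leq j$ and $j!$ for $i=j+1$. The $d$ equations \eqref{lie} therefore have independent differentials with respect to $q$. The defect provides one more equation, $x_c^1=x^1_{c'}$, which does not involve $q$. By Lemma \ref{lem_thin}, $S$ is thin, and so is its closure $\overline S$.

\step{Step 2: avoiding this set is open and dense.}
Let
$$\Oc_\Gc=\{f\in\Cc^k_\Gc:\ (x,\Pi_xf)\notin\overline S\ \text{ whenever }\|x\|\leq R\}.$$
It is open, by continuity and by compactness of the cube. Take any $f$. After a small perturbation, we may assume that the $\hat f_c$ are smooth on the cubes of radius $R+1$: mollify with a permutation-invariant kernel and cut off the difference. For $q\in\Qc$ we have $\Pi_x(f+q)=\Pi_xf+q$. So $f+q\notin\Oc_\Gc$ only if
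$$q\in\{q'-\Pi_xf:\ (x,q')\in\overline S,\ \|x\|\leq R\}.$$
This set has measure zero by Lemma \ref{lem_thin}(ii). We choose a small $q$ outside it and cut it off outside the cube of radius $R+1$. This shows that $\Oc_\Gc$ is dense.

\step{Step 3: conclusion.}
Each subnetwork $U$ satisfies the assumption of the theorem, so it has its own open dense set $\Oc_U$. The map $f\mapsto f_U$ simply forgets some of the $\hat f_c$. Hence $\Oc=\{f:\ f_U\in\Oc_U\text{ for all }U\}$ is open and dense.

Suppose that $f\in\Oc$ has a solution bounded by $R$ with an unbalanced pattern, and apply Lemma \ref{lem_cases}. Case (a) contradicts $f_U\in\Oc_U$. In case (b), take $t\in J_0$. The derivatives of a solution up to order $d$ depend only on the derivatives of the field up to order $d-1$. So $(x(t),\Pi_{x(t)}f)\in S$, which contradicts $f\in\Oc_\Gc$.
\end{demo}

\section{Perturbations localized in time}

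The two remaining theorems need perturbations that act during a short time. Such a perturbation also acts on every cell that has the same history up to a phase shift. We show that, generically, it need not act anywhere else.

Let $M\Gc$ be the network made of $M$ disjoint copies of $\Gc$, with the same types. It has the same input classes as $\Gc$, so $\Cc^k_{M\Gc}=\Cc^k_\Gc$. Let $\Gg_0$ be the set of fields that are faithful for $2\Gc$. It is generic by Corollary \ref{coro_generic}, and its elements are faithful for $\Gc$.

In this section, $f\in\Gg_0$ and $x(\cdot)$ is a solution of $\Gc$, or of a subnetwork, on an open interval $J$. The {\bf signal} of a cell $c$ is the function $x_c$, extended to the maximal interval of existence of $x_{U(c)}$. We set
$$\Sc(c)=\{\text{signals of the cells of }U(c)\},\qquad\Theta(e,c)=\{\theta\in\RR:\ x_e(\cdot+\theta)=x_c\},$$
where equality of signals includes equality of their domains. The set $\Theta(c,c)$ is the group of periods of $x_c$. It is discrete if $c$ is moving, and $\Theta(e,c)$ is either empty or one of its cosets.

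\begin{lemma}\label{lem_shift}
\begin{enumerate}[(i)]
\item If $x_c$ is constant on an open interval, all the signals of $\Sc(c)$ are constant.
\item If $x_e(\cdot+\theta)=x_c$ on an open interval, then $\theta\in\Theta(e,c)$. Moreover, there is $\beta\in B(c,e)$ with $\theta\in\Theta(T(\beta a),T(a))$ for all $a\in I(c)$, and the shift by $\theta$ maps $\Sc(e)$ onto $\Sc(c)$.
\end{enumerate}
\end{lemma}
\begin{demo}
A solution of a subnetwork extends locally in time to a solution of $\Gc$. In (i), faithfulness then shows that $x_{U(c)}$ is constant on an interval, so it is an equilibrium.

In (ii), we regard $x_{U(c)}$ and $x_{U(e)}(\cdot+\theta)$ as parts of a local solution of $2\Gc$, one in each copy. Its pattern is balanced and relates $c$ to $e$, which provides $\beta$. Following the arrows backwards, we see that every cell of $U(c)$ has the color of a cell of $U(e)$, and conversely. The restriction of the pattern to the subnetwork $U(c)\sqcup U(e)$ is balanced, so these equalities persist as long as both parts exist. The two parts then have the same norm, so they have the same interval of existence.
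\end{demo}

\begin{lemma}\label{lem_local}
Let $c$ be a moving cell and $K\subset J$ a compact interval. For every $t$ in an open dense subset of $J$, the following holds. For every smooth $\rho\geq0$ supported close enough to $0$, there is a test function $\kappa\geq0$, vanishing outside the input class of $c$, such that
\begin{equation}\label{local}
\kappa_e(x(s))=\sum_{\theta\in\Theta(e,c)}\rho(s-t-\theta)\qquad\text{for all cells $e$ and all }s\in K.
\end{equation}
\end{lemma}
\begin{demo}
For $\beta\in B(c,e)$, we abbreviate $z^\beta(x(s))$ to $z^\beta(s)$, and we set $z=z^{\id}$. By admissibility,
\begin{equation}\label{speed}
z^\beta(s)=z(t)\quad\Longrightarrow\quad\dot x_e(s)=\dot x_c(t).
\end{equation}

\step{Step 1: choice of $t$.}
We claim that, for $t$ in an open dense set, $\dot x_c(t)\neq0$ and
\begin{equation}\label{simple}
s\in K,\quad\beta\in B(c,e),\quad z^\beta(s)=z(t)\qquad\Longrightarrow\qquad s-t\in\Theta(e,c).
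\end{equation}
By Lemma \ref{lem_shift}(i), it is enough to work near a time $t_0$ with $\dot x_c(t_0)\neq0$. Choose a linear form $\ell$ with $\ell(\dot x_c(t_0))\neq0$. By \eqref{speed}, the solutions $s$ of $z^\beta(s)=z(t_0)$ are isolated. So there are finitely many such pairs $(\beta_i,s_i)$ with $s_i\in K$, say $\beta_i\in B(c,e_i)$. Let $s_i(t)$ be the $\Cc^1$ solution near $s_i$ of $\ell(x_{e_i}(s))=\ell(x_c(t))$. By compactness, for $t$ in a neighborhood of $t_0$, every solution of $z^\beta(s)=z(t)$ with $s\in K$ is one of the $(\beta_i,s_i(t))$.

The sets $E_i=\{t:\ z^{\beta_i}(s_i(t))=z(t)\}$ are closed in this neighborhood, so the complement of their boundaries is open and dense in it. Take $t$ in this complement. If $t\in E_i$, then $x_{e_i}\circ s_i=x_c$ near $t$. Differentiating and using \eqref{speed}, we get $s_i'=1$ near $t$. Lemma \ref{lem_shift}(ii) gives $s_i(t)-t\in\Theta(e_i,c)$, which proves the claim.

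\step{Step 2: construction of $\kappa$.}
Since $\dot x_c(t)\neq0$, there are $\eta>0$ and $\vartheta\in\Cc^k(X_c,\RR)$ with $\vartheta(x_c(t+r))=r$ for $|r|\leq\eta$. In particular, distinct elements of any $\Theta(e,c)$ are more than $2\eta$ apart. Consider the points $z^\beta(s)$, where $e$ is any cell, $\beta\in B(c,e)$, $s\in K$ and ${\rm dist}(s-t,\Theta(e,c))\geq\eta$. They form a compact subset of $Z_c$, invariant under $B(c,c)$, which does not contain $z(t)$ by \eqref{simple}. Choose a smooth, compactly supported, $B(c,c)$-invariant function $\omega\geq0$ that vanishes on this set and equals $1$ near $z(t)$. We set
$$\hat\kappa_c(\zeta,(\zeta_a))=\omega(\zeta,(\zeta_a))\,\rho(\vartheta(\zeta)).$$
If $s=t+\theta+r$ with $\theta\in\Theta(e,c)$ and $|r|<\eta$, Lemma \ref{lem_shift}(ii) provides $\beta$ with $z^\beta(s)=z(t+r)$. Then $\kappa_e(x(s))=\omega(z(t+r))\rho(r)$, which equals $\rho(r)$ if the support of $\rho$ is small enough. For the other $s\in K$, both sides of \eqref{local} vanish.
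\end{demo}

\section{Generic hyperbolicity}

\begin{prop}\label{prop_hyp}
Let $k\geq1$ and let $\Gamma\subset\RR$ be countable. For a generic $f\in\Cc^k_\Gc$ and every subnetwork $U$, the equilibria of $f_U$ are hyperbolic, and the rooted periodic solutions of $f_U$ are hyperbolic and have no non-zero period in $\Gamma$.
\end{prop}
\begin{demo}
Test fields on $U$ extend to $\Gc$, so the argument is the same for all subnetworks, and we drop $U$ from the notation. We will apply Lemma \ref{lem_sard} to pairs $(\Phi,\Hc)$ taken from a countable list that does not depend on $f$. We fix $f$ in the intersection of $\Gg_0$ and of all the corresponding generic sets.

\step{Step 1: equilibria.}
Let $x$ be an equilibrium. Its coloring is balanced, so $\Phi(w,f)=f(w)$ maps $\Delta_x\times\Cc^k_\Gc$ into $\Delta_x$. There are finitely many such maps. The zero $(x,f)$ is regular by Lemma \ref{lem_poly}(i). Let $\Hc$ be the set of $(w,f)$ such that $Df(w)$, acting on $X$, has no eigenvalue on the imaginary axis. There is a test field with $g_c(y)=y_c-x_c$ near $x$: cut off a field $y\mapsto(F(y_c))_c$, where $F(\zeta)=\zeta-x_c$ near each $x_c$. For small $s\neq0$, $(x,f+sg)$ is a zero lying in $\Hc$. By Lemma \ref{lem_sard}(ii), $x$ is hyperbolic.

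\step{Step 2: the phase shifts of a rooted solution are rational.}
From now on, $x(\cdot)$ is a rooted periodic solution with minimal period $P$, and $b$ is as in the definition. The minimal period of $x_b$ is $P/m$ for an integer $m$. We set $M=m\,n!$ and $\tau=P/M$, and we claim that
\begin{equation}\label{rational}
\Theta(e,c)\subset\tau\ZZ\qquad\text{whenever $c$ is moving.}
\end{equation}
Let $\theta\in\Theta(e,c)$. The cell $e$ is moving, so $x_b\in\Sc(e)$. By Lemma \ref{lem_shift}, $x_b(\cdot+\theta)=x_{b'}$ for a moving cell $b'$, and the shift by $\theta$ maps $\Sc(b)$ onto $\Sc(b')$. But $\Sc(b')\supset\Sc(b)$, because $b\in U(b')$. So the shift permutes $\Sc(b)$, which has at most $n$ elements. Hence $n!\,\theta$ is a period of $x_b$, which is \eqref{rational}.

\step{Step 3: the solution is a regular zero.}
The curve $y(t)=(x(t+j\tau))_{0\leq j<M}$ is a solution for $M\Gc$. Its pattern on $\RR$ relates $(c,i)$ to $(e,j)$ if and only if $(j-i)\tau\in\Theta(e,c)$. By Lemma \ref{lem_shift}(ii), this pattern is balanced. Its polydiagonal $\Delta\subset X^M$ is invariant under the cyclic shift $\sigma$ of the copies, and $y(t+\tau)=\sigma y(t)$. After a translation of time, $y$ crosses transversally at $t=0$ an affine hyperplane $\Sigma$ of $\Delta$, defined by giving a rational value to one coordinate. Set
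$$\Phi(w,t,f)=\phi^t_f(w)-\sigma w\ \in\Delta,\qquad w\in\Sigma,\quad t>0,$$
on the set where the solution starting from $w$ exists up to time $Mt$. There are countably many triples $(M,\Delta,\Sigma)$, the unknown $(w,t)$ has the dimension of $\Delta$, and $(y(0),\tau,f)$ is a zero. Let $E_0\subset\Delta$ be the span appearing in the definition of a regular zero. We show that $E_0=\Delta$.

Choose $t_*\in(0,\tau)$ such that $\Delta_{y(t_*)}=\Delta$ and such that, for all moving $c$ and all $i$, we have $\dot x_c(t_*+i\tau)\neq0$ and Lemma \ref{lem_local} applies at the time $t_*+i\tau$ with $K=[0,P]$. By Lemmas \ref{lem_shift} and \ref{lem_local}, each of these conditions holds on an open dense set. Let $\gamma$ be the color of a moving cell $(c,i)$. By \eqref{local} and \eqref{rational}, if the support of $\rho$ is small, there is a test function $\kappa^\gamma\geq0$ such that, for $t\in[0,\tau]$ and $0\leq j<M$,
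\begin{equation}\label{color}
\kappa^\gamma_e(x(t+j\tau))=\begin{cases}\rho(t-t_*)&\text{if $(e,j)$ has color }\gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}

By Lemma \ref{lem_shift}(i), the constant cells form a subnetwork $U_0$. So the resolvent $\Rc(t,s)$ of the equation linearized along $y$ preserves the space $\Delta^\circ$ of vectors of $\Delta$ that vanish in the constant cells. For $u\in X_c$ and $g=\kappa^\gamma u$, we have
$$\partial_g\Phi=\int_0^\tau\rho(t-t_*)\,\Rc(\tau,t)u^\gamma\dd t,$$
where $u^\gamma$ equals $u$ in the cells of color $\gamma$ and $0$ elsewhere. The vectors $u^\gamma$ span $\Delta^\circ$. Letting $\rho$ tend to the Dirac mass, we get $E_0\supset\Rc(\tau,t_*)\Delta^\circ=\Delta^\circ$.

On $\Delta/\Delta^\circ\subset X_{U_0}^M$, the map $\Rc(\tau,0)-\sigma$ induces $e^{\tau A}-\sigma$, where $A=Df_{U_0}(x_{U_0})$ acts on each copy. If $e^{\tau A}u=\sigma u$, then $e^{PA}u=u$, and $u=0$ by Step 1. So the induced map is invertible. Since $\dot y(0)\in\Delta^\circ$ is transverse to $\Sigma$, the tangent space of $\Sigma$ projects onto $\Delta/\Delta^\circ$. Hence the range of $D_w\Phi$ does too, and $E_0=\Delta$.

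\step{Step 4: a perturbation that makes the moving part attracting.}
Write $y_\gamma(t)$ for the common state of the cells of color $\gamma$. For a moving color, choose a $\Cc^k$ function $\vartheta_\gamma$ with $\vartheta_\gamma(y_\gamma(t))=t$ near $t_*$. The points $y_\gamma(t_*)$ are distinct. So there is a $\Cc^k$ function $G$, one for each pair of dimensions, such that near each point $(y_\gamma(t_*),y_{\gamma'}(t_*))$
$$G(\zeta,\zeta')=\begin{cases}y_\gamma(\vartheta_{\gamma'}(\zeta'))-\zeta&\text{if $\gamma$ and $\gamma'$ are moving,}\\0&\text{otherwise.}\end{cases}$$
This coupling pulls a cell towards the point of its orbit that has the phase of its input. We set
$$h_c(x)=G(x_c,x_c)+\sum_{a\in I(c)}G(x_c,x_{T(a)}),\qquad g_c=\Big(\sum_{\gamma\text{ moving}}\kappa_c^\gamma\Big)h_c.$$
The field $h$ vanishes at $x(t+j\tau)$ for $t$ near $t_*$. Moreover, $D\kappa^\gamma_c$ vanishes wherever $\kappa^\gamma_c$ does, since $\kappa^\gamma_c\geq0$. By \eqref{color}, if the support of $\rho$ is small, the test field $g$ vanishes on the orbit and
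$$Dg(x(t+j\tau))=\rho(t-t_*)\,Dh(x(t+j\tau))\qquad\text{for }t\in[0,\tau].$$
In particular, $x(\cdot)$ is a solution for $f+sg$, for every $s\in\RR$.

Let $X^\circ\subset X$ be the space of vectors that vanish on $U_0$. Fix $j$, and let $v=\dot x(t_*+j\tau)$ and $B_j=Dh(x(t_*+j\tau))|_{X^\circ}$. For a moving cell $c$,
$$(B_j\xi)_c=\sum_e\big(\ell_e(\xi_e)\,v_c-\xi_c\big).$$
Here $e$ runs over $c$ itself and the moving tails of the arrows of $I(c)$, with multiplicity, and the $\ell_e$ are linear forms with $\ell_e(v_e)=1$. The space $V$ of the vectors $(\alpha_cv_c)_c$, $\alpha_c\in\RR$, is invariant under $B_j$. On $X^\circ/V$, the map $B_j$ is diagonal with negative entries. On $V$, it acts by $\alpha\mapsto(\sum_e(\alpha_e-\alpha_c))_c$. This is the generator of a Markov chain on the moving cells, which jumps backwards along the arrows. Paths issued from $b$ contain only moving cells, by Lemma \ref{lem_shift}(i), so the chain can reach $b$ from every state. It therefore has a single closed class, and its semigroup sends every $\alpha$ to a constant vector in the limit. Consequently, all the eigenvalues of $B_j$ on $X^\circ/\RR v$ have negative real part.

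Let $\Mc(s)$ be the map induced on $X^\circ/\RR\dot x(0)$ by the monodromy of $x(\cdot)$ for $f+sg$. Fix $s$ and let $\rho$ tend to the Dirac mass, with $\int\rho=1$. On the short time window around $t_*+j\tau$, the matrix of the linearized equation is $s\rho B_j$ plus a term whose $L^1$ norm tends to $0$. By Gronwall's lemma, the resolvent over this window tends to $e^{sB_j}$. So $\Mc(s)$ tends to a product of resolvents independent of $s$ and of the maps induced by the $e^{sB_j}$ on $X^\circ/\RR\dot x(t_*+j\tau)$. This product tends to $0$ as $s\to+\infty$. We can thus fix a large $s_0$, and then $\rho$, so that $\Mc(s_0)$ has spectral radius less than $1$.

\step{Step 5: return to small perturbations.}
The function
$$s\longmapsto\det\big(\id-\Mc(s)\otimes\Mc(s)\big)=\prod_{\mu,\mu'}(1-\mu\mu'),$$
where $\mu$ and $\mu'$ run over the eigenvalues of $\Mc(s)$, is analytic on $\RR$, because the linearized equation is affine in $s$. It does not vanish at $s_0$, so it does not vanish for small $s\neq0$. For these $s$, the real map $\Mc(s)$ has no eigenvalue of modulus one, since $\bar\mu$ is an eigenvalue whenever $\mu$ is. The other multipliers are the trivial one and the eigenvalues of $e^{PA}$. So the orbit is hyperbolic for $f+sg$.

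Let $\Hc$ be the set of $(w,t,f)$ such that $D\phi^{Mt}_f(w_0)$ has at most one eigenvalue of modulus one, counting multiplicities, where $w_0\in X$ is the first copy in $w$. It is weakly open, and it contains the zeros $(y(0),\tau,f+sg)$ for small $s\neq0$. By Step 3 and Lemma \ref{lem_sard}(ii), the orbit is hyperbolic for $f$.

Finally, let $\tilde f$ be a test field equal to $f$ near the orbit. Then $(y(0),\tau/(1+s),f+s\tilde f)$ is a zero of $\Phi$ for small $s$. We apply Lemma \ref{lem_sard}(ii) with $\Hc=\{t\neq r\}$, for each rational multiple $r$ of an element of $\Gamma$. It shows that $\tau$ is none of these numbers. So $x(\cdot)$ has no non-zero period in $\Gamma$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{th_hyp}]
It remains to see that a non-constant periodic solution that is not rooted is not hyperbolic. This is the obstruction of \cite{JT}. Among the sets $U(c)$ with $c$ moving, there are two distinct minimal ones, $U_1$ and $U_2$, since otherwise the solution would be rooted. By minimality, they share no moving cell. Hence $\dot x_{U_1}$ and $\dot x_{U_2}$, extended by zero, are independent periodic solutions of the linearized equation on $U_1\cup U_2$. The monodromy of a subnetwork is a quotient of the full monodromy. So the multiplier $1$ is at least double.
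\end{demo}

\section{Synchrony at finitely many times}

\begin{demo}[Proof of Theorem \ref{th_times}]
Write $\Tc=\{t_1<\dots<t_N\}$ and let $\Gamma$ be the group generated by the differences $t_i-t_j$. For two cells $c\neq c'$ of the same dimension, set
$$\Phi(w,f)=\Big(\big(\phi_f^{t_i-t_1}(w)\big)_c-\big(\phi_f^{t_i-t_1}(w)\big)_{c'}\Big)_{1\leq i\leq N}\in X_c^N,\qquad w\in X.$$
Since $Nd_c>d$, Lemma \ref{lem_sard}(i) shows that none of these maps has a regular zero $(w,f)$ if $f$ is generic. We take such an $f$, which moreover belongs to $\Gg_0$ and satisfies Proposition \ref{prop_hyp} for $\Gamma$.

Let $x(\cdot)$ be a solution on $J\supset\Tc$. As $f$ is faithful, $\bowtie_{x,J}$ is balanced. Suppose that $x_c=x_{c'}$ on $\Tc$ but not on $J$. One of the two cells is moving, say $c$. We reach a contradiction by showing that $(x(t_1),f)$ is a regular zero.

\step{Step 1: there is no resonance.}
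Assume that $\theta\in\Theta(c,c)\cap\Gamma$ is non-zero. By Lemma \ref{lem_shift}, the shift by $\theta$ permutes $\Sc(c)$, so $x_{U(c)}$ has period $n!\,\theta\in\Gamma$. Choose a moving cell $b\in U(c)$ with $U(b)$ minimal. Every moving cell $e\in U(b)$ satisfies $U(e)=U(b)$. So $x_{U(b)}$ is a rooted periodic solution, which contradicts Proposition \ref{prop_hyp}. Hence $\Theta(c,c)\cap\Gamma=\{0\}$. It follows that $\Theta(c',c)\cap\Gamma$ has at most one element. This element, if it exists, is non-zero, because the signals $x_c$ and $x_{c'}$ differ.

\step{Step 2: the adjoint solution.}
Let $(\mu_1,\dots,\mu_N)\in X_c^N$ be orthogonal to the range of $D_w\Phi$ and to all the $\partial_g\Phi$. Let $\hat\mu_i\in X$ be equal to $\mu_i$ in the cell $c$, to $-\mu_i$ in the cell $c'$ and to $0$ elsewhere. With $\Rc(t,s)$ the resolvent of the equation linearized along $x(\cdot)$, we set
$$\psi(s)=\sum_{i:\ t_i\geq s}\Rc(t_i,s)^{\top}\hat\mu_i.$$
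The first orthogonality condition reads $\psi(t_1)=0$. So $\psi$ vanishes outside $K=[t_1,t_N]$, and we extend it by zero to $\RR$. It is continuous except at the $t_i$, where it jumps by $-\hat\mu_i$. By Duhamel's formula, the second condition reads
\begin{equation}\label{adjoint}
\int_K\psi(s)\cdot g(x(s))\dd s=0\qquad\text{for all test fields }g.
\end{equation}

\step{Step 3: the jumps must cancel.}
Define
$$\Psi(t)=\sum_e\ \sum_{\theta\in\Theta(e,c)}\psi_e(t+\theta)\ \in X_c.$$
The sum is locally finite, so $\Psi$ is piecewise continuous. Take $t$, $\rho$ and $\kappa$ as in Lemma \ref{lem_local}. Applying \eqref{adjoint} to $g=\kappa u$ for all $u\in X_c$, we get $\int\rho(r)\Psi(t+r)\dd r=0$. Thus $\Psi$ vanishes on a dense subset of $J$, and its jump at each $t_i$ is zero:
$$\sum_{j:\ t_j-t_i\in\Theta(c,c)}\mu_j\ =\sum_{j:\ t_j-t_i\in\Theta(c',c)}\mu_j.$$
By Step 1, the left-hand side is $\mu_i$. So, if $\mu_i\neq0$, then $\Theta(c',c)\cap\Gamma=\{\theta\}$ with $\theta\neq0$, and there is $j$ with $t_j=t_i+\theta$ and $\mu_j=\mu_i$. Iterating, we find infinitely many elements in $\Tc$, which is absurd. All the $\mu_i$ therefore vanish, and the zero is regular.
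\end{demo}

When the cells have dimension at least two, the times need not be prescribed.
\begin{coro}[Number of encounters]
For a generic $f\in\Cc^k_\Gc$, the following holds for every solution. If $d_c\geq2$ and the signal of $c$ is neither constant nor periodic, then any other cell agrees with $c$ either at all times, or at no more than $(d-1)/(d_c-1)$ times.
\end{coro}
\begin{demo}
Let $N>(d-1)/(d_c-1)$. In the previous proof, add the $N-1$ differences $t_i-t_1$ to the unknowns. Since $d+N-1<Nd_c$, a generic $f$ still has no regular zero. Now $\Theta(c,c)=\{0\}$ by assumption, so the conclusion of Step 1 holds for any choice of the times. Steps 2 and 3 are unchanged.
\end{demo}

\section{Further results and discussions}\label{sect_sharp}

\subsection{Optimality of the number of times and of the smoothness}

Consider $n\geq2$ scalar cells of distinct types, with arrows $i+1\to i$ for $2\leq i<n$. This network is fully inhomogeneous, $d=n$, and any coloring with $1\bowtie2$ is unbalanced. Let $f_*$ be the field
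$$\dot x_1=x_1,\qquad\dot x_i=x_{i+1}\quad(2\leq i<n),\qquad\dot x_n=1.$$

\begin{prop}
\begin{enumerate}[(i)]
\item For any set $\Tc$ of $n$ times, every $f$ close to $f_*$ in $\Cc^1_\Gc$ has a solution with $x_1=x_2$ on $\Tc$.
\item If $1\leq k\leq d-2$, the fields having a solution with $x_1=x_2$ and $\|x\|\leq2$ on some open interval are dense in a neighborhood of $f_*$ in $\Cc^k_\Gc$.
\end{enumerate}
\end{prop}
\begin{demo}
For $f_*$ we have $x_1(t)-x_2(t)=\alpha e^t-p(t)-t^{n-1}/(n-1)!$, where $\deg p\leq n-2$ and $(\alpha,p)$ are linear coordinates of $x(0)$. By Rolle's theorem, a non-zero function $\alpha e^t-p(t)$ has at most $n-1$ zeros, counting multiplicities. So the affine map $x(0)\mapsto(x_1-x_2)|_\Tc$ is invertible. Its zero persists under perturbation, which proves (i).

For the same reason, the affine map $x\mapsto(L^i_{f_*}(x_1-x_2))_{0\leq i\leq k+1}$ is onto when $k+2\leq n$. It vanishes at $(1,\dots,1)$. If $f$ is $\Cc^k$-close to $f_*$, the corresponding map is continuous and close to this one on bounded sets. By Brouwer's theorem, it has a zero near $(1,\dots,1)$. Along the solution starting there, $x_1$ and $x_2$ have the same derivatives at $0$ up to order $k+1$, and $\dot x_1(0)\neq0$. Hence the $\Cc^k$ functions $f_1=\dot x_1\circ x_1^{-1}$ and $\tilde f_1=\dot x_2\circ x_2^{-1}$ have the same $k$-jet at $a=x_1(0)$. Replace $f_1$ by $f_1+\omega((\cdot-a)/\eta)(\tilde f_1-f_1)$, where $\omega$ is a plateau function. This change tends to $0$ in $\Cc^k$ as $\eta\to0$. For the new field, $(x_2,x_2,x_3,\dots,x_n)$ is a solution near $t=0$.
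\end{demo}

Point (i) holds coordinatewise for cells of any common dimension $\delta$. So $d/\delta$ times are not enough in Theorem \ref{th_times}. Point (ii) shows that $d-1$ cannot be lowered in Theorem \ref{th_open}, and that the generic set of \cite{JP} does not contain an open dense set in general.

\subsection{The bound on the solutions is needed}

Take two isolated scalar cells of different types, with $f_1(\zeta)=\sin(\zeta^2)$ and $f_2(\zeta)=\sin(\sqrt2\,\zeta^2)$. Let $k\geq1$ be arbitrary and let $h$ be admissible with $\Cc^k$ norm less than $1$. Choose $a_m\to+\infty$ such that $h(a_m,a_m)$ has a limit $\eta\in[-1,1]^2$. For $\zeta\in[a_m,a_m+a_m^{-1/2}]$, the vector $h(\zeta,\zeta)$ tends uniformly to $\eta$, while $\zeta^2$ sweeps an interval whose length tends to infinity. Since the irrational flow on the torus is minimal, there are $\zeta_m$ in these intervals with $(f+h)(\zeta_m,\zeta_m)\to0$. Subtracting this small constant vector from $f+h$ creates an unbalanced equilibrium. So Theorem \ref{th_open} fails for $R=\infty$, whatever $k$ is.

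\subsection{The degree must depend on the network}

The next example shows that no fixed degree works in Theorem \ref{th_poly} and Corollary \ref{coro_zariski}, even if one allows couplings that are not pairwise. It uses multisets with equal power sums. Symmetric polynomials play a similar role in the lower bounds of \cite{KB} for graph neural networks.

\begin{prop}
For every $D\geq2$, there is a network of $D^2+2D+4$ scalar cells such that, among the admissible fields whose maps $\hat f_c$ are polynomials of degree at most $D$, those having an unbalanced equilibrium contain a non-empty open set.
\end{prop}
\begin{demo}
The network has three layers, each with its own cell type and its own type of input arrows. The first layer has two cells $b_0,b_1$ without inputs. The second has the cells $(j,i)$ with $0\leq j\leq D+1$ and $1\leq i\leq D$. The cell $(j,i)$ receives $j$ arrows from $b_1$ and $D+1-j$ arrows from $b_0$. The third has two cells $c_0,c_1$, and $c_\epsilon$ receives $\binom{D+1}{j}$ arrows from each $(j,i)$ with $j\equiv\epsilon\pmod2$. Both have $D2^D$ input arrows.

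Let every cell obey $\dot\zeta=(\zeta-1)\cdots(\zeta-D)$. The equilibrium $x_{b_0}=x_{c_0}=x_{c_1}=1$, $x_{b_1}=2$, $x_{j,i}=i$ is non-degenerate, so it persists for all nearby fields of degree at most $D$. Fix such a field, and denote again by $x$ the continued equilibrium.

A symmetric polynomial of degree at most $D$ is a polynomial in the power sums of orders at most $D$. For the inputs of $(j,i)$, these sums are affine in $j$. So $x_{j,1},\dots,x_{j,D}$ are the $D$ roots of $Q(\cdot,j)$, where $Q$ is a polynomial of total degree $D$. By Newton's identities, $\sum_ix_{j,i}^r$ is a polynomial in $j$ of degree at most $r$. Hence
$$\sum_{j=0}^{D+1}(-1)^j\binom{D+1}{j}\sum_ix_{j,i}^r=0\qquad\text{for }r\leq D.$$
The inputs of $c_0$ and $c_1$ thus have the same power sums up to order $D$. So $x_{c_0}$ and $x_{c_1}$ solve the same equation, which has only one root near $1$, and $x_{c_0}=x_{c_1}$.

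If the coloring were balanced, a cell $(j,i)$ with $j$ even would have the color of a cell $(j',i')$ with $j'$ odd. This is impossible: since $x_{b_0}\neq x_{b_1}$, these cells have different numbers of inputs of the color of $b_1$.
\end{demo}

\subsection{What remains open}

For scalar cells, the degree needed in Theorem \ref{th_poly} in the worst case is at least of order $\sqrt n$ and at most $n(n+1)$. We have not determined its exact growth. Likewise, we do not claim that the smoothness $\nu d^2$ is optimal for networks with symmetries. We also do not know whether Theorems \ref{th_times} and \ref{th_open} can be merged, that is, whether finitely many prescribed times suffice for the bounded solutions of an open dense set of smooth fields.

Theorem \ref{th_hyp} concerns only the hyperbolicity part of the Kupka--Smale property. The transversality of stable and unstable manifolds is not generic in general, because some networks carry robust heteroclinic cycles between hyperbolic equilibria \cite{AADF}.

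\begin{thebibliography}{99}

\bibitem{Aeyels} D. Aeyels, \emph{Generic observability of differentiable systems}, SIAM J. Control Optim. 19 (1981), 595--603.

\bibitem{AADF} M. Aguiar, P. Ashwin, A. Dias and M. Field, \emph{Dynamics of coupled cell networks: synchrony, heteroclinic cycles and inflation}, J. Nonlinear Sci. 21 (2011), 271--323.

\bibitem{AD} M. Aguiar and A. Dias, \emph{Synchrony and anti-synchrony in weighted networks}, arXiv:2006.14269.

\bibitem{AL} M. Ancona and T. Letendre, \emph{Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields}, arXiv:2307.10659.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Field} M. Field, \emph{Equivariant dynamical systems}, Trans. Amer. Math. Soc. 259 (1980), 185--205.

\bibitem{GRW} M. Golubitsky, D. Romano and Y. Wang, \emph{Network periodic solutions: full oscillation and rigid synchrony}, Nonlinearity 23 (2010), 3227--3243.

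\bibitem{GRW2} M. Golubitsky, D. Romano and Y. Wang, \emph{Network periodic solutions: patterns of phase-shift synchrony}, Nonlinearity 25 (2012), 1045--1074.

\bibitem{GST} M. Golubitsky, I. Stewart and A. T\"or\"ok, \emph{Patterns of synchrony in coupled cell networks with multiple arrows}, SIAM J. Appl. Dyn. Syst. 4 (2005), 78--100.

\bibitem{GY} A. Grigoriev and S. Yakovenko, \emph{Topology of generic multijet preimages and blow-up via Newton interpolation}, J. Differential Equations 150 (1998), 349--362.

\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{RJ} R. Joly, \emph{Observation and inverse problems in coupled cell networks}, Nonlinearity 25 (2012), arXiv:1103.1720.

\bibitem{JP} R. Joly and M. Percie du Sert, \emph{Generic balanced synchrony patterns in network dynamics}, Port. Math., arXiv:2510.08187. Statement numbers refer to the arXiv version.

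\bibitem{JT} K. Josi\'c and A. T\"or\"ok, \emph{Network architecture and spatio-temporally symmetric dynamics}, Physica D 224 (2006), 52--68.

\bibitem{KB} S. Khalife and A. Basu, \emph{On the power of graph neural networks and the role of the activation function}, preprint, 2023.

\bibitem{Maxime} M. Percie du Sert, PhD thesis (in French), as reported in \cite{JP}.

\bibitem{Stewart} I. Stewart, \emph{Overdetermined ODEs and rigid periodic states in network dynamics}, Port. Math. 79 (2022), 85--161, arXiv:2112.15415.

\bibitem{Takens} F. Takens, \emph{Detecting strange attractors in turbulence}, Lecture Notes in Math. 898, Springer, 1981, 366--381.

\end{thebibliography}

\end{document}
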